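# Regularity of elliptic systems with quadratic gradient growth from the mean value formula and Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Jiang proved that, for $n\ge3$, every $W^{1,n}$ weak solution of a system $\Delta u=Q(x,u,\nabla u)$ with $|Q|\le\Lambda|\nabla u|^2$ is Hölder continuous, and smooth if $Q$ is smooth. We give a short proof that bounds the gradient directly. The mean value formula and one application of Fubini's theorem show that the set where the gradient is too large has measure zero. The same argument proves their fourth-order theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, and let $u$ take values in $\mathbb R^K$. Equations hold in the sense of distributions. As in [HJ], all regularity statements are interior. We reprove the main theorem of He and Jiang and its fourth-order companion [HJ, Theorems 1.3 and 1.5].

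**Theorem A.** *Let $n\ge3$, and let $u\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^K)$ solve*
$$\Delta u=Q(x,u,\nabla u),\qquad |Q(x,u,\nabla u)|\le\Lambda|\nabla u|^2$$
*for some $\Lambda>0$. Then $u\in C^{1,\alpha}_{\rm loc}$ for every $\alpha\in(0,1)$. If $Q$ is smooth, so is $u$.*

**Theorem B.** *Let $n\ge5$, and let $u\in W^{2,n/2}_{\rm loc}(\Omega,\mathbb R^K)$ solve*
$$\Delta^2u=Q_1(x,u,\nabla u,\nabla^2u)+\operatorname{div}Q_2(x,u,\nabla u,\nabla^2u),$$
*where*
$$|Q_1|\le\Lambda\big(|\nabla u|^4+|\nabla u|^2|\nabla^2u|+|\nabla^2u|^2\big),\qquad |Q_2|\le\Lambda|\nabla u|\,|\nabla^2u|.$$
*Then $u\in C^{2,\alpha}_{\rm loc}$ for every $\alpha\in(0,1)$. If $Q_1$ and $Q_2$ are smooth, so is $u$.*

For nonsmooth right-hand sides, [HJ] states the weaker conclusion that $u\in C^{0,\alpha}$ for some $\alpha$. We do not assume that $u$ is bounded.

### Previous work

Bethuel [B] proved Theorem A for harmonic maps. Frehse [F] showed that it fails for $n=2$. Theorem B fails for $n=4$ [HJ], although Wang [W] proved regularity in that dimension when $|\Delta^2u|\le\Lambda|\nabla u|^4$.

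The proof in [HJ] extends $u$ to $\mathbb R^n$, estimates a potential in Lorentz spaces, and compares $u$ with a harmonic function. It iterates the resulting decay estimate and applies Morrey's Dirichlet growth theorem. The passage from Hölder continuity to smoothness is a further nonlinear result, quoted from [CWY1, CWY2].

I know of no published simplification of that proof. However, two standard methods can be used to shorten it, and a new proof should also be compared with them.

1. *Decay without Lorentz spaces.* The decay estimate can be obtained from the Hardy–Littlewood–Sobolev inequality, or from an energy estimate and Sobolev's inequality. One still needs harmonic comparison, iteration over scales, and a further argument to get from decay to a gradient bound. See [HW] for that last step, and [AS, D] for recent decay arguments in related problems.

2. *Linearization.* One writes $\Delta u=b\cdot\nabla u$, with $b$ locally small in $L^n$, and proves a regularity theorem for linear equations with critical coefficients, in the manner of [BK, UV, Li, La]. This takes a Sobolev-type, Calderón–Zygmund or Littlewood–Paley estimate, a localization, and an iteration or fixed-point argument.

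### What is new

The contribution is the proof in Section 2, which passes from $\nabla u\in L^n$ to $\nabla u\in L^\infty_{\rm loc}$ in one step. It uses only the mean value formula, Hölder's inequality and Fubini's theorem. It needs no Sobolev or Hardy–Littlewood–Sobolev inequality, singular integral, maximal function, comparison solution or iteration. Its constants are explicit.

Once the gradient is bounded, only the following textbook fact about Poisson's equation is needed [LL, Theorems 10.2 and 10.3].

> **(L)** Let $0<\alpha<1$ and $w\in L^1_{\rm loc}$. If $\Delta w\in L^\infty_{\rm loc}$, then $w\in C^{1,\alpha}_{\rm loc}$. If $\Delta w\in C^{m,\alpha}_{\rm loc}$ for an integer $m\ge0$, then $w\in C^{m+2,\alpha}_{\rm loc}$.

The proof combines three classical devices. Choosing the radius in a potential estimate according to the point is Hedberg's idea [H]. Splitting a function at a variable height and then exchanging integrals comes from the Marcinkiewicz interpolation theorem. Weighting by the distance to the boundary, and looking at nearby points where the function doubles, comes from point-selection arguments [S, PQS].

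### Notation

Let $\sigma$ be the area of the unit sphere in $\mathbb R^n$, and let $(g)_{x,r}$ be the mean of $g$ over $B_r(x)$. Tensors carry the Euclidean norm. When an open ball $B$ is fixed, we write $d(x)=\operatorname{dist}(x,\partial B)$.

We use one integral. For $c,t>0$ and $0<a<b$,
$$
\frac1\sigma\int_{\mathbb R^n}\min\Big(t,\frac c{|z|}\Big)^{b}\frac{dz}{|z|^{n-a}}
=\int_0^{c/t}t^bs^{a-1}\,ds+\int_{c/t}^\infty c^bs^{a-b-1}\,ds
=\Big(\frac1a+\frac1{b-a}\Big)c^a\,t^{b-a}. \tag{1}
$$

## 2. Proof of Theorem A

Theorem A needs only the case $p=n$, $\varepsilon=1/32$ of the following estimate. The general case has the same proof.

**Proposition.** *Let $n\ge2$, $p>2$ and $0<\varepsilon\le\frac1{32}\min(1,p-2)$. Let $B\subset\mathbb R^n$ be a ball and $u\in W^{1,p}(B,\mathbb R^K)$. Suppose that the distribution $\Delta u$ is a function with $|\Delta u|\le|\nabla u|^2$, and that*
$$|(\nabla u)_{x,r}|\le\frac\varepsilon r\qquad\text{for all }x\in B,\ 0<r<d(x). \tag{2}$$
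*Then $|\nabla u(x)|\le4\varepsilon/d(x)$ for almost every $x\in B$.*

**Proof.** Fix a finite-valued representative $f$ of $|\nabla u|$. We must show that
$$E=\{x\in B:\ f(x)\,d(x)>4\varepsilon\}$$
has measure zero.

*Step 1: the mean value formula.* Let $G_r$ be the radial function that vanishes outside $B_r(0)$ and has gradient
$$\nabla G_r(z)=\frac1\sigma\big(|z|^{-n}-r^{-n}\big)_+\,z .$$
Inside the ball, $G_r$ is the fundamental solution plus a quadratic polynomial, and it is $C^1$ across the boundary. Hence $\Delta G_r=\delta_0-\mathbf 1_{B_r}/|B_r|$. On $\{d>r\}$ we therefore have
$$\nabla u-(\nabla u)_{\cdot,r}=\Delta G_r*\nabla u=\nabla G_r*\Delta u .$$
By the hypotheses, it follows that
$$f(x)\le\frac\varepsilon r+\frac1\sigma\int_{B_r(x)}\frac{f(y)^2}{|x-y|^{n-1}}\,dy. \tag{3}$$
For $x$ outside a single null set, this holds for all rational $r\in(0,d(x))$. Approximating $r$ from below, it then holds for all $r\in(0,d(x))$.

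*Step 2: the choice of radius.* For such an $x$ in $E$, take $r=2\varepsilon/f(x)$, so that $r<d(x)/2$. The first term on the right of (3) equals $f(x)/2$. The points $y$ with $f(y)\le2f(x)$ contribute at most
$$4f(x)^2r=8\varepsilon f(x)\le f(x)/4$$
to the second term. So the remaining points of $B_r(x)$ contribute at least $f(x)/4$.

Each remaining point $y$ satisfies $f(y)>2f(x)$ and $d(y)>d(x)/2$, and hence **$y$ also lies in $E$**. Since $|x-y|<r$, it also satisfies $f(x)\le\min\big(f(y),2\varepsilon/|x-y|\big)$. Multiplying by $4f(x)^{p-1}$, we obtain
$$f(x)^p\le\frac4\sigma\int_E\min\Big(f(y),\frac{2\varepsilon}{|x-y|}\Big)^{p-1}\frac{f(y)^2}{|x-y|^{n-1}}\,dy .$$

*Step 3: Fubini.* Integrate over $x\in E$ and exchange the integrals, whose integrand is nonnegative. Formula (1), with $a=1$, $b=p-1$, $c=2\varepsilon$ and $t=f(y)$, gives
$$\int_Ef^p\le8\varepsilon\Big(1+\frac1{p-2}\Big)\int_Ef^p\le\frac12\int_Ef^p .$$
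The integral is finite, so it vanishes. Since $f>0$ on $E$, the set $E$ has measure zero. ∎

**Proof of Theorem A.** The map $v=\Lambda u$ satisfies $|\Delta v|\le|\nabla v|^2$. If $B_r(x)\subset B\Subset\Omega$, Hölder's inequality gives
$$r\,|(\nabla v)_{x,r}|\le|B_1|^{-1/n}\,\|\nabla v\|_{L^n(B)} .$$
Every point of $\Omega$ is the centre of a ball $B$ for which the right side is at most $1/32$. The Proposition, with $p=n\ge3$, shows that $\nabla u\in L^\infty_{\rm loc}$.

Thus $\Delta u\in L^\infty_{\rm loc}$, and (L) gives $u\in C^{1,\alpha}_{\rm loc}$. If $Q$ is smooth and $u\in C^{m+1,\alpha}_{\rm loc}$, then $\Delta u\in C^{m,\alpha}_{\rm loc}$, so $u\in C^{m+2,\alpha}_{\rm loc}$ by (L). By induction, $u$ is smooth. ∎

## 3. Proof of Theorem B

We repeat the three steps with
$$f=\max\big(|\nabla u|,\ |\nabla^2u|^{1/2}\big).$$
The Sobolev embedding $W^{1,n/2}_{\rm loc}\subset L^n_{\rm loc}$, which is used only here, shows that $f\in L^n_{\rm loc}$. The equation has the form
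$$\Delta^2u=F+\operatorname{div}H,\qquad |F|\le3\Lambda f^4,\qquad |H|\le\Lambda f^3 .$$

Below, $C$ denotes constants depending only on $n$ and $\Lambda$. The number $\varepsilon\in(0,1)$ will be small in terms of these constants. Around any given point, choose a ball $B\Subset\Omega$ with $\|f\|_{L^n(B)}\le\varepsilon^2$. By Hölder's inequality,
$$(f^j)_{x,r}\le C(\varepsilon^2/r)^j\qquad\text{for }j=1,2,\quad x\in B,\quad 0<r<d(x). \tag{4}$$
We show that $E=\{x\in B: f(x)d(x)>2\varepsilon\}$ has measure zero.

*Step 1.* Let $\Psi(z)=c_n|z|^{4-n}$ be the fundamental solution of $\Delta^2$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $P_r(z)=\chi(z/r)\Psi(z)$. Then
$$\Delta^2P_r=\delta_0-\phi_r,\qquad \phi_r=r^{-n}\phi(\cdot/r),$$
for a fixed $\phi\in C_c^\infty(B_1)$. For $m\le3$, the distribution $\nabla^mP_r$ is an integrable function supported in $B_r$ and bounded by $C|z|^{4-m-n}$. For $j=1,2$ we have, on $\{d>r\}$,
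$$\nabla^ju=\phi_r*\nabla^ju+\nabla^jP_r*F+\sum_{i=1}^n\nabla^j\partial_iP_r*H_i .$$
Use (4), and treat the null sets as before. For almost every $x\in B$ and all $r\in(0,d(x))$,
$$|\nabla^ju(x)|\le C\Big(\frac{\varepsilon^2}r\Big)^j+C\sum_{k=3}^4\int_{B_r(x)}\frac{f(y)^k}{|x-y|^{n-(k-j)}}\,dy. \tag{5}$$

*Step 2.* For such an $x$ in $E$, take $r=\varepsilon/f(x)<d(x)/2$. Choose $j\in\{1,2\}$ with $|\nabla^ju(x)|=f(x)^j$. The first term on the right of (5) is at most $C\varepsilon f(x)^j$. Since $k-j\ge1$, the points with $f(y)\le2f(x)$ contribute at most
$$C\sum_{k=3}^4f(x)^kr^{k-j}\le C\varepsilon f(x)^j .$$
For small $\varepsilon$, both contributions can be absorbed into the left side.

As before, each remaining point $y$ lies in $E$ and satisfies $f(x)\le\min\big(f(y),\varepsilon/|x-y|\big)$. Multiply by $f(x)^{n-j}$, and sum over both values of $j$ on the right:
$$f(x)^n\le C\sum_{j=1}^2\sum_{k=3}^4\int_E\min\Big(f(y),\frac\varepsilon{|x-y|}\Big)^{n-j}\frac{f(y)^k}{|x-y|^{n-(k-j)}}\,dy .$$

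*Step 3.* Integrate over $x\in E$, and apply (1) with $a=k-j$ and $b=n-j$. Here $a<b$ because $k\le4<n$. We get
$$\int_Ef^n\le C\varepsilon\int_Ef^n .$$
For small $\varepsilon$, this forces $|E|=0$. Hence $f$, $F$ and $H$ are locally bounded in $\Omega$.

*Higher regularity.* On any ball $B'\Subset\Omega$, use Newtonian potentials to solve $\Delta v=F$ and $\Delta w=H$. Then $\Delta u-v-\operatorname{div}w$ is harmonic in $B'$, and hence smooth. By (L), $v,w\in C^{1,\alpha}_{\rm loc}$. So $\Delta u\in C^{0,\alpha}_{\rm loc}$, and $u\in C^{2,\alpha}_{\rm loc}$.

Suppose now that $Q_1$ and $Q_2$ are smooth and that $u\in C^{m+2,\alpha}_{\rm loc}$. Then $F,H\in C^{m,\alpha}_{\rm loc}$, so $v,w\in C^{m+2,\alpha}_{\rm loc}$. It follows that $\Delta u\in C^{m+1,\alpha}_{\rm loc}$ and $u\in C^{m+3,\alpha}_{\rm loc}$. By induction, $u$ is smooth. ∎

## 4. Remarks

**The dimension thresholds.** The conditions $n\ge3$ and $n\ge5$ are both exactly the condition $a<b$ under which (1) converges. The argument thus stops in dimensions $2$ and $4$, where the counterexamples of [F] and [HJ] occur.

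**Exponents below $n$.** Let $p>2$, and let $u\in W^{1,p}_{\rm loc}$ solve the system of Theorem A. Suppose that
$$r^{p-n}\int_{B_r(x)}|\nabla u|^p\longrightarrow0\qquad\text{as }r\to0,$$
locally uniformly in $x$. By Hölder's inequality, $\Lambda u$ satisfies (2) on small balls, so the conclusions of Theorem A hold. This answers the locally uniform version of [HJ, Problem 6.1]. That problem is worded with a pointwise limit, about which we make no claim. We also claim no priority for this qualitative extension, which is closely related to known Sobolev–Morrey interpolation inequalities [VS].
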